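# TESTING FOR JUMPS UNDER NO-ARBITRAGE ALONE

Claude

*Autonomous unpublished manuscript*

We ask whether jumps can be detected in a price process about which nothing is assumed except the absence of arbitrage. From discretely sampled prices they cannot: no test is consistent. If the high and the low of each of the $n$ sampling intervals are also recorded, they can. We construct a statistic which tends to infinity on every path with a jump, and to 1 for every continuous arbitrage-free process, whatever its volatility. The resulting test keeps its level at every sample size, uniformly over all continuous local martingales. We find the asymptotic power envelope of all such tests against finitely many small jumps, and a version of our test comes arbitrarily close to it. Against small frequent jumps the test attains the minimax detection rate up to a factor $\log\log n$.

**1. Introduction.** Whether a price moves continuously is a question about its path at all times, and it has to be settled from finitely many numbers. The tests in use compare the observed returns with those of a Brownian motion whose volatility is locally constant. A rejection is then evidence against continuity or against the regularity of the volatility, and the test cannot say which. The distinction matters. Christensen, Oomen and Podolskij (2014) and Bajgrowicz, Scaillet and Treccani (2016) find that many detected jumps are spurious or are bursts of volatility, and Christensen, Oomen and Renò (2022) document bursts of drift.

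The available procedures are of several kinds. Barndorff-Nielsen and Shephard (2006) use bipower variation, and Lee and Mykland (2008) use the largest standardized return. Aït-Sahalia and Jacod (2009) compare power variations at two frequencies, and Aït-Sahalia, Jacod and Li (2012) adapt this to noisy data. Ma and Feng (2026) combine the ratio statistic with the largest return. Closer to the present paper, Klößner (2011), Christensen and Podolskij (2012) and Li, Nolte, Nolte and Yu (2025) test for jumps using intraday highs and lows. All these tests are calibrated by limit theorems for Itô semimartingales, under conditions on the coefficients. Their level is asymptotic and holds one model at a time. Aït-Sahalia and Jacod (2009, Section 5.1) point out that it is not uniform.

The economic reason for the semimartingale framework is the absence of arbitrage, which says nothing about the regularity of volatility. We determine whether this reason is enough by itself, and what can be achieved with it.

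With sampled prices only, it is not enough. No test is consistent, even among martingales with nonrandom volatility. Suppose, however, that the high and the low of each interval are recorded too, as they are in ordinary candlestick data. Then there is a test which is consistent for every continuous arbitrage-free process and against every discontinuous path. Its level is guaranteed in finite samples for all continuous local martingales. The volatility may be rough, explosive or dependent on the price, and need not even exist. If arbitrage is allowed, consistency is again impossible. To our knowledge this is the first test for jumps with such guarantees.

We then determine the best possible power. The largest Brownian return has size about $\sigma\sqrt{2\log n/n}$. Against $q$ jumps which are $\theta_1,\dots,\theta_q$ times this size, the asymptotic power envelope at level $\alpha$ is
$$\min\Big\{1,\ \alpha\prod_{j=1}^q(|\theta_j|\vee1)\Big\}.$$
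Frequent jumps of size $\rho$ and total variance $v$ become detectable when $v^2\rho$ exceeds $n^{-3/2}$, up to a factor $\log\log n$.

Two of our tools are classical. The inequality behind the statistic is a model-free hedge of the kind used for barrier options by Brown, Hobson and Rogers (2001) and Cox and Obłój (2011). It expresses constraints on the extremes of a martingale studied by Rogers (1993) and Duembgen and Rogers (2014). Using the wealth of a gambler as a test statistic goes back to Ville (1939); see Ramdas, Grünwald, Vovk and Shafer (2023), and Vovk (2012) for continuous price paths. The new elements are their use to decide continuity, and the impossibility and optimality theorems.

Section 2 gives the setting. Section 3 contains the impossibility theorem, the statistics and their limits. The tests are constructed in Section 4 and their optimality is studied in Section 5. All proofs are in Section 6.

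**2. Setting and assumptions.** The process $X$ is real-valued, càdlàg and adapted, on a filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},\mathbb P)$ satisfying the usual conditions. Its jumps are $\Delta X_t=X_t-X_{t-}$. We put $\Delta_n=1/n$, $t_i=i\Delta_n$ and
$$Y^i_t=X_t-X_{t_{i-1}},\qquad t\in[t_{i-1},t_i].$$
The $i$th *candle* is the triple $Z_i=(H_i,L_i,C_i)$ given by
$$H_i=\sup_tY^i_t,\qquad L_i=\inf_tY^i_t,\qquad C_i=Y^i_{t_i}.\tag{1}$$
The usual observation scheme provides the returns $C_1,\dots,C_n$ only. Let $\Omega^j$ be the set on which the path has at least one jump in $(0,1]$.

On $\Omega^j$, consistency will require no assumption. Under the null hypothesis we use the following one.

ASSUMPTION 1. We have $X_t=X_0+M_t+\int_0^t\beta_s\,d\langle M\rangle_s$, where $M$ is a continuous local martingale, $\beta$ is predictable, and $\int_0^1\beta_s^2\,d\langle M\rangle_s<\infty$ a.s.

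For a continuous semimartingale this is the structure condition, which is equivalent to the absence of arbitrage of the first kind; see Hulley and Schweizer (2010). It holds whenever an equivalent local martingale measure exists, and it holds for a positive price if and only if it holds for its logarithm. For $dX_t=b_t\,dt+\sigma_t\,dW_t$ with $\sigma\ne0$, it says that $\int_0^1(b_t/\sigma_t)^2dt<\infty$. In general $\langle M\rangle$ is an arbitrary continuous increasing process.

A *test* is a measurable function $\phi_n$ of the data with values in $[0,1]$, which is the probability of deciding that there are jumps. We call it *valid at level $\alpha$* if $\mathbb E(\phi_n)\le\alpha$ for every continuous local martingale $X$, on every filtered space. Throughout, $\alpha\in(0,1)$.

**3. The statistical problem.**

3.1. *Preliminaries.* We begin with what cannot be done. Below, $W$ is a Wiener process, $\xi$ is $N(0,1)$, $T$ is uniform on a subinterval of $(0,1)$, and the three are independent.

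THEOREM 1. *Let $\gamma\in(0,1]$.*

(a) *Let $\phi_n$ be tests based on $C_1,\dots,C_n$. Suppose that $\liminf_n\mathbb E(\phi_n)\ge\gamma$ for every process*
$$X_t=\int_0^t\sigma_s\,dW_s+\varepsilon\xi1_{\{t\ge T\}}$$
*with $\varepsilon>0$ and $\sigma\ge1$ smooth and nonrandom. Then there is a nonrandom $\sigma\in L^2[0,1]$ such that $\limsup_n\mathbb E(\phi_n)\ge\gamma$ for the continuous martingale $X_t=\int_0^t\sigma_s\,dW_s$.*

(b) *Let $\phi_n$ be tests based on $Z_1,\dots,Z_n$. Suppose that $\liminf_n\mathbb E(\phi_n)\ge\gamma$ for every process*
$$X_t=W_t+\int_0^tb_s\,ds+\varepsilon1_{\{t\ge T\}}$$
*with $\varepsilon>0$ and $b$ bounded and nonrandom. Then there is a nonrandom $b\in L^1[0,1]$ such that $\limsup_n\mathbb E(\phi_n)\ge\gamma$ for the continuous process $X_t=W_t+\int_0^tb_s\,ds$.*

In each case the offending process does not depend on $n$. By (a), no test based on returns is both valid and consistent for all Itô semimartingales, even pointwise. Some restriction on the volatility, such as the one in Aït-Sahalia and Jacod (2009), is unavoidable for those data. By (b), candles are not sufficient if Assumption 1 is dropped. Note that this assumption holds for $W_t+\int_0^tb_s\,ds$ exactly when $b\in L^2$.

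3.2. *What the extremes reveal.* A continuous martingale can move very far in a short time. But it rises from $x$ to $z>x$ without first falling to $-y$ only with probability $(x+y)/(z+y)$, and the candle records a failure. To exploit this, define for $0<y\le x$
$$g_{x,y}(h,l,c)=\begin{cases}1,&\text{if }h<x\text{ and }l>-x,\\[2pt] \dfrac{y+c}{x+y},&\text{if }h\ge x\text{ and }l>-y,\\[6pt] \dfrac{y-c}{x+y},&\text{if }l\le-x\text{ and }h<y,\\[6pt] 0,&\text{otherwise.}\end{cases}\tag{2}$$
We write $g_y=g_{y,y}$, so that
$$2y\,g_y(h,l,c)=(y+c)1_{\{l>-y\}}+(y-c)1_{\{h<y\}}.\tag{3}$$

Consider a trader with unit wealth who waits until the price has moved by $x$. She then takes a position of size $1/(x+y)$ in that direction, with a stop-loss order at distance $y$ on the other side of the opening price. If the path is continuous, her orders are filled at their stated prices and she ends with at least $g_{x,y}(Z_i)$. If the path jumps across one of these prices, (2) credits her with a trade that was never available.

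These functions detect every martingale whose candles are incompatible with continuity.

THEOREM 2. *Let $X$ be a square-integrable martingale and fix $n$. The following are equivalent.*

(i) *$(Z_1,\dots,Z_n)$ has the law of the candles of some continuous martingale.*

(ii) *$\mathbb E(g_y(Z_i))\le1$ for all $i\le n$ and $y>0$.*

(iii) *Almost surely, the running supremum and the running infimum of each $Y^i$ are continuous.*

3.3. *The test statistics.* The trader reinvests a fraction $\lambda$ of her wealth in each interval, and we average over $y$ and $\lambda$. With $\pi_m=1/((m+1)(m+2))$, set
$$S_n(y,\lambda)=\prod_{i=1}^n\big(1-\lambda+\lambda g_y(Z_i)\big),\qquad S_n=\sum_{m,l\ge0}\pi_m\pi_l\,S_n(2^{-m},2^{-l}).\tag{4}$$
The statistic $S_n$ takes values in $[0,\infty]$ and involves no estimate of the volatility.

THEOREM 3. (a) *We have $S_n(\omega)\to\infty$ for every $\omega\in\Omega^j$.*

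(b) *Under Assumption 1, $S_n\to1$ in probability.*

Part (a) is a statement about càdlàg functions, so the number and the structure of the jumps play no role. Since $S_n$ is a function of the path, (b) also holds on any set where $X$ coincides with a process satisfying Assumption 1. An example is the set on which a finite-activity jump-diffusion with nonvanishing, locally bounded coefficients and bounded $1/\sigma$ happens not to jump.

COROLLARY 1. *Decide that there are jumps when $S_n\ge1/\alpha$. The probability of a wrong decision tends to 0 on $\Omega^j$ for every process, and it tends to 0 for every process satisfying Assumption 1.*

For the sharp power result we need a second statistic, in which the levels $x$ and $y$ are read from past returns. Let
$$w_n=\sqrt{2\Delta_n\log n},\qquad k_n=[\sqrt n\,],\qquad\widehat\sigma_i^2=\frac1{k_n\Delta_n}\sum_{j=i-k_n}^{i-1}C_j^2 .$$
For $\kappa\in(0,1)$ put
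$$S'_n=\prod_{i>k_n:\ \widehat\sigma_i>0}g_{(1+\kappa)\widehat\sigma_iw_n,\ \kappa\widehat\sigma_iw_n}(Z_i),\qquad S_n^\kappa=\kappa S_n+(1-\kappa)S_n'.\tag{5}$$
Clearly $S_n^\kappa\to\infty$ on $\Omega^j$. The quality of $\widehat\sigma_i$ will affect the power, but never the level.

**4. Testing for jumps.**

4.1. *The level in finite samples.* Let $S$ be either $S_n$ or $S^\kappa_n$. We use the critical region $\{S\ge1/\alpha\}$, or the larger randomized test $\min(1,\alpha S)$, as in Ramdas and Manole (2023). Write $\Phi$ for the standard normal distribution function.

THEOREM 4. *Let $n\ge2$.*

(a) *If $X$ is a continuous local martingale, then $\mathbb E(S)\le1$. Hence both tests are valid at level $\alpha$.*

(b) *If Assumption 1 holds with $\int_0^1\beta_s^2\,d\langle M\rangle_s\le\Lambda$ for a constant $\Lambda$, the rejection probability of both tests is at most $\Phi(\Phi^{-1}(\alpha)+\sqrt\Lambda)$.*

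The correction in (b) is small in practice. Over one trading day, with an annualized instantaneous Sharpe ratio of at most 1, a nominal level of 5% gives a true level below 5.7%. The proof of Theorem 4 applies without change when the $t_i$ are stopping times. Dropping terms from the series (4) also preserves the level.

4.2. *The effect of microstructure noise.* Recorded extremes are subject to rounding and to the bid–ask spread. Suppose that we observe triples $\widetilde Z_i$ whose components differ from those of $Z_i$ by at most a known $s_n$. The errors may depend on each other and on the whole path of $X$. Let $\widetilde S_n$ be given by (4), with $g_y(Z_i)$ replaced by the infimum of $g_y$ over all candles within $s_n$ of $\widetilde Z_i$ in each component.

COROLLARY 2. *Theorem 4 holds for $\widetilde S_n$. If $s_n\to0$, at any rate, then Corollary 1 holds for $\widetilde S_n$ as well.*

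Unbounded noise is not covered by this result.

**5. Optimality of the tests.**

5.1. *When jumps are rare.* Fix nonzero reals $\theta_1,\dots,\theta_q$ and consider the local alternatives
$$X^n_t=\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+w_n\sum_{j=1}^q\theta_j\sigma_{T_j}1_{\{t\ge T_j\}}.\tag{6}$$
Here $b$ is optional and locally bounded, and $\sigma$ is adapted, continuous and positive. The $T_j$ are i.i.d. uniform on $(0,1)$ and independent of $(b,\sigma,W)$. Put
$$\Pi=\min\Big\{1,\ \alpha\prod_{j=1}^q(|\theta_j|\vee1)\Big\}.$$

THEOREM 5. (a) *Under (6),*
$$\liminf_n\mathbb E\big(\min(1,\alpha S_n^\kappa)\big)\ge\big(1-(2q+1)\kappa\big)\Pi.$$

(b) *Let $\phi_n$ be any tests based on the candles and valid at level $\alpha$. Under (6) with $b=0$ and $\sigma=1$, we have $\limsup_n\mathbb E(\phi_n)\le\Pi$.*

Thus $\Pi$ is the power envelope. Up to a factor which tends to 1 as $\kappa\to0$, one test is asymptotically most powerful for all $\theta_1,\dots,\theta_q$.

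Nontrivial power begins at $|\theta|=1$. This is also the threshold of the test of Lee and Mykland (2008), which requires a regular volatility. The price of making no assumption is paid above the threshold. At the 5% level, a single jump is detected with probability tending to 1 only if $|\theta|\ge20$, whereas five jumps with $|\theta|=2$ are enough.

5.2. *When jumps are small and frequent.* Fix $A\ge3$. Let $\mathcal S(\rho,v)$ be the class of processes
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+J_t,$$
where $J$ is a purely discontinuous martingale whose jump measure has compensator $F_t(dz)\,dt$, and identically
$$\begin{gathered}|b_t|\le A,\qquad\sigma_t^2\ge\frac1A,\qquad\sigma_t^2+\int z^2F_t(dz)\le A,\\ F_t(\{|z|>\rho\})=0,\qquad\int_{\{|z|\ge\rho/2\}}z^2F_t(dz)\ge v.\end{gathered}\tag{7}$$
The coefficients are predictable, and no regularity in time is imposed.

THEOREM 6. *Let $0<\rho_n\le\sqrt{\Delta_n}$ and $v_n>0$.*

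(a) *There is a constant $K_0$, depending only on $A$, such that if $n^{3/2}v_n^2\rho_n\ge K_0\log\log n$, then*
$$\sup_{X\in\mathcal S(\rho_n,v_n)}\mathbb P(S_n<\log n)\to0.$$

(b) *Suppose that $n^{3/2}v_n^2\rho_n\to0$, that $v_n\le1/4$ and that $\rho_n\le\sqrt{\Delta_n}/\log n$. Then there are martingales $X^n\in\mathcal S(\rho_n,v_n)$ and continuous martingales $X'^n$ such that the total variation distance between the laws of their candles tends to 0. In particular, tests valid at level $\alpha$ have asymptotic power at most $\alpha$ against $X^n$.*

For fixed $v$, jumps of size $n^{-3/2}\log\log n$ times a constant are therefore detected, although a typical return has size $n^{-1/2}$. It is instructive to compare orders of magnitude with power variations. The fourth powers of the jumps add up to about $v\rho^2$, while the fourth power variation of a Brownian motion fluctuates by $n^{-3/2}$. So that statistic needs $\rho$ of order $n^{-3/4}$ even when the volatility is constant. See Carpentier, Duval and Mariucci (2021) for total variation bounds in that setting.

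We do not know whether the factor $\log\log n$ is necessary. We also make no optimality claim for alternatives lying between those of Theorems 5 and 6.

**6. Proofs.**

6.1. *Preliminaries.* We write $\mathbb E_{i-1}$ for the conditional expectation given $\mathcal F_{t_{i-1}}$, and $Y$ for $Y^i$ when $i$ is fixed. The letter $K$ denotes a constant which may change from line to line. The total variation distance is the supremum of the differences of probabilities. It is at most $\sqrt{\chi^2}$. The divergence $\chi^2$ decreases under measurable maps, and $1+\chi^2$ is multiplicative for product measures.

A Brownian motion stopped at a finite stopping time can be run during any time interval of positive length, by means of a clock such as $u/(1-u)$. The result is continuous, and its extremes and terminal value are unchanged. We use this repeatedly.

LEMMA 1. *If $X$ is a continuous local martingale and $0<y\le x$ are $\mathcal F_{t_{i-1}}$-measurable, then $\mathbb E_{i-1}(g_{x,y}(Z_i))\le1$.*

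PROOF. Let $\tau$ be the first time at which $|Y|=x$, let $\eta$ be the sign of $Y_\tau$, and let $\tau'$ be the first time after $\tau$ at which $\eta Y=-y$. Both times are capped at $t_i$. The process
$$N_t=1+\frac{\eta}{x+y}(Y_{t\wedge\tau'}-Y_{t\wedge\tau})$$
is a nonnegative local martingale starting from 1, so $\mathbb E_{i-1}(N_{t_i})\le1$.

In the first case of (2), $N_{t_i}=1$. In the second case $L_i>-y\ge-x$, so $Y_\tau=x$ and $\tau'=t_i$, whence $N_{t_i}=(y+C_i)/(x+y)$. The third case is symmetric. Therefore $g_{x,y}(Z_i)\le N_{t_i}$ in all cases. $\square$

LEMMA 2. *Let $X$ be a square-integrable martingale, $y>0$, and $\tau^\pm=\inf(t\ge t_{i-1}:\pm Y_t\ge y)\wedge t_i$. Suppose that $X$ is quasi-left-continuous, or that $\mathbb P(H_i=y)=\mathbb P(L_i=-y)=0$. Then almost surely*
$$2y\,g_y(Z_i)=(y+Y_{\tau^-})^++(y-Y_{\tau^+})^+,\tag{8}$$
$$\mathbb E_{i-1}(g_y(Z_i))=1+\frac1{2y}\mathbb E_{i-1}\big((-Y_{\tau^-}-y)^++(Y_{\tau^+}-y)^+\big).\tag{9}$$

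PROOF. On $\{L_i\le-y\}$ the process $Y$ a.s. takes a value in $(-\infty,-y]$. This is obvious under the second hypothesis. Under the first, apply quasi-left-continuity to the hitting times of $(-\infty,-y+1/k]$. On $\{L_i>-y\}$ we have $Y_{\tau^-}=C_i>-y$. The same holds for the high, so (8) follows from (3). Optional stopping and $a^+=a+(-a)^+$ give (9). $\square$

LEMMA 3. *Let $r\ge0$ and let $X$ be a square-integrable martingale. Suppose that for each $i$ the processes $\sup_{s\le t}Y^i_s$ and $(-r)\wedge\inf_{s\le t}Y^i_s$ are a.s. continuous. Then there is a continuous square-integrable martingale for which $(H_i,\,L_i\wedge(-r),\,C_i)_{i\le n}$ has the same law as for $X$.*

PROOF. We may take $X_0=0$. We use Theorems 3 and 11 of Monroe (1972). They provide a Brownian motion $B$ relative to a filtration $(\mathcal G_u)$, and a right-continuous increasing family of finite $(\mathcal G_u)$-stopping times $T_t$, such that $(B_{T_t})$ has the law of $X$ and $B_{\cdot\wedge T_1}$ is uniformly integrable. So assume that $X_t=B_{T_t}$.

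Define $X'$ by running $B$ from $T_{t_{i-1}}$ to $T_{t_i}$ during $[t_{i-1},t_i]$. This is a continuous square-integrable martingale, and its candles satisfy $C_i'=C_i$, $H_i'\ge H_i$ and $L_i'\le L_i$.

Let $x>0$ be rational and $R=\inf(t\ge t_{i-1}:Y_t>x)\wedge t_i$. The continuity of the running supremum gives $Y_R\le x$. Since $T_R$ is a $(\mathcal G_u)$-stopping time, uniform integrability and optional stopping show that $B-X_{t_{i-1}}\le x$ on $[T_{t_{i-1}},T_R]$. On $\{H_i<x\}$ we have $R=t_i$, hence $H_i'\le x$. Thus $H'_i=H_i$ a.s. The same argument at levels $-x<-r$ gives $L_i'\wedge(-r)=L_i\wedge(-r)$. $\square$

6.2. *Proof of Theorem 1.* Both parts are diagonal arguments, in the spirit of the topological obstructions of Dembo and Peres (1994).

(a) For $c\in L^1$ with $c\ge1$, let $\mathbb E^c$ refer to $X=\int\sqrt c\,dW$. The returns are independent centered normal variables with variances $\int_{t_{i-1}}^{t_i}c$. So for fixed $n$ the map $c\mapsto\mathbb E^c(\phi_n)$ is continuous on this subset of $L^1$.

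We construct smooth functions $c_k$, integers $n_k$ and radii $r_k\in(0,1]$, starting from $c_0=1$, $n_0=0$, $r_0=1$. At step $k$ put $\varepsilon^2=2^{-k}\min_{j<k}r_j$. Apply the hypothesis with $\sigma^2=c_{k-1}$ and $T$ uniform on $(0,1)$. There is an $n_k>n_{k-1}$ for which $\mathbb E(\phi_{n_k})>\gamma-1/k$. This inequality also holds conditionally on $T\in I$, for at least one sampling interval $I$ of stage $n_k$.

Let $c_k$ be $c_{k-1}$ plus a smooth nonnegative function with support in $I$ and integral $\varepsilon^2$. The law of the returns under $c_k$ is exactly the conditional law just considered. By continuity, we can choose $r_k$ such that $\mathbb E^c(\phi_{n_k})>\gamma-1/k$ whenever $\|c-c_k\|_1\le r_k$. The limit $c=\lim c_k$ satisfies this condition for every $k$, and we take $\sigma=\sqrt c$.

(b) Fix $n$ and a time $t$ which is not a multiple of $\Delta_n$. Let $x=W+f$, where $f$ is nonrandom and Lipschitz apart from a possible jump at $t$. Apply the law of the iterated logarithm on both sides of $t$. It shows that a.s. $x_{t-}$ and $x_t$ lie strictly between the extremes of $x$ on the sampling interval containing $t$. Hence there is a random $\eta>0$ with the following property.

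(P) The candles of stage $n$ are unchanged if $x$ is modified only on $[t-\eta,t+\eta]$, and its new values there are within $\eta$ of the segment joining $x_{t-}$ and $x_t$.

Fix an irrational $t^*\in(0,1)$. Let $\mathcal G(r)$ be the set of continuous functions which are bounded by $r$ and vanish outside $[t^*-r,t^*+r]$. We construct Lipschitz functions $f_k$, starting from $f_0=0$, $n_0=0$ and $r_0=t^*\wedge(1-t^*)$. At step $k$ put $\varepsilon=2^{-k}\min_{j<k}r_j$. Apply the hypothesis to
$$W_t+f_{k-1}(t)+\varepsilon1_{\{t\ge T\}}-\big((t-t^*)^+\wedge\varepsilon\big),$$
with $T$ uniform on $(t^*-\varepsilon,t^*)$. We obtain $n_k>n_{k-1}$, and an irrational value $t$ of $T$, such that $\mathbb E(\phi_{n_k}\mid T=t)>\gamma-1/k$.

By (P), this strict inequality persists if the jump at $t$ is replaced by a sufficiently steep linear ramp ending before $t^*$. Call the resulting process $W+f_k$. Then $f_k-f_{k-1}$ belongs to $\mathcal G(\varepsilon)$ and has total variation $2\varepsilon$. By (P) at $t^*$, we can choose $r_k$ such that the inequality holds for $W+f_k+h$, for all $h\in\mathcal G(r_k)$. The limit $f=\lim f_k$ is absolutely continuous, and $f-f_k\in\mathcal G(r_k)$ for every $k$. We take $b=f'$. $\square$

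6.3. *Proof of Theorem 2.* Lemma 1 shows that (i) implies (ii). Lemma 3 with $r=0$ shows that (iii) implies (i).

Suppose that (iii) fails, say for the infimum of $Y^i$. Then there are $0<y_1<y_2$ such that, with positive probability, this infimum jumps from above $-y_1$ to below $-y_2$. Choose $y\in(y_1,y_2)$ which is an atom of neither $H_i$ nor $-L_i$. Then $\mathbb P(Y_{\tau^-}<-y)>0$, and (9) gives $\mathbb E(g_y(Z_i))>1$. So (ii) fails. $\square$

6.4. *Proof of Theorem 4.* (a) By Lemma 1 and successive conditioning, each product in (4) and (5) has expectation at most 1. Averaging gives $\mathbb E(S)\le1$. Moreover $1_{\{S\ge1/\alpha\}}\le\min(1,\alpha S)\le\alpha S$.

(b) By Novikov's criterion and Girsanov's theorem, $X$ is a local martingale under an equivalent measure $\mathbb Q$ such that
$$\frac{d\mathbb P}{d\mathbb Q}=\exp\big(N_1-\tfrac12\langle N\rangle_1\big),\qquad N=\int\beta\,dX .$$
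On an extension carrying an independent $N(0,1)$ variable $\xi$, put $N'=N_1+\sqrt{\Lambda-\langle N\rangle_1}\,\xi$. The martingale $\exp(iuN+u^2\langle N\rangle/2)$ is bounded, and it follows that $N'$ is $N(0,\Lambda)$ under $\mathbb Q$. Also $\mathbb E_{\mathbb Q}(e^{N'-\Lambda/2}\mid\mathcal F)=d\mathbb P/d\mathbb Q$.

Either test $\phi$ thus satisfies $\mathbb E(\phi)=\mathbb E_{\mathbb Q}(\phi\,e^{N'-\Lambda/2})$, and $\mathbb E_{\mathbb Q}(\phi)\le\alpha$ by (a). By the Neyman–Pearson lemma, the first expectation is at most the value obtained for the indicator of $\{N'>-\sqrt\Lambda\,\Phi^{-1}(\alpha)\}$. This value is $\Phi(\Phi^{-1}(\alpha)+\sqrt\Lambda)$. $\square$

6.5. *Proof of Theorem 3 and of the corollaries.* For a real $z$, let $\bar z=(z\vee0,\,z\wedge0,\,z)$ be the candle of a single jump of size $z$. Inspection of (2) shows that $g_{x,y}$ is continuous at $\bar z$, also when $|z|=x$, and that
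$$g_{x,y}(\bar z)=\max\Big(1,\frac{y+|z|}{x+y}\Big).\tag{10}$$

(a) Fix the path and $y>0$. There are finitely many jumps of absolute size larger than $y/4$. For $n$ large they fall in distinct intervals $(t_{i-1},t_i]$, and the candle containing such a jump $z$ converges to $\bar z$. On all other intervals $|Y^i|<y/2$ for $n$ large, so the corresponding factors equal 1. By (10),
$$S_n(y,1)\to\prod_{t\le1}\max\Big(1,\frac{y+|\Delta X_t|}{2y}\Big).$$
If the path has a jump of size $z\neq0$, Fatou's lemma gives $\liminf_nS_n\ge\pi_0\sum_m\pi_m2^{m-1}|z|=\infty$.

(b) First let $X$ be a continuous local martingale. By uniform continuity, $S_n(y,\lambda)=1$ for all $n$ large enough, almost surely. These variables are nonnegative with expectation at most 1, so they converge to 1 in $L^1$. Dominated convergence in the series (4) gives $\mathbb E|S_n-1|\to0$.

In general, stop $X$ when $\int_0^t\beta_s^2\,d\langle M\rangle_s$ reaches $\Lambda$. The stopped process is a local martingale under an equivalent measure, so its statistic tends to 1 in $\mathbb P$-probability. It coincides with $X$ on a set whose probability tends to 1 as $\Lambda\to\infty$. This proves (b), and Corollary 1 follows.

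For Corollary 2, observe that $\widetilde S_n\le S_n$, which gives all the bounds on the probability of a false rejection. Each infimum defining $\widetilde S_n$ is taken over candles within $2s_n$ of $Z_i$. So when $s_n\to0$ the proof of (a) applies to $\widetilde S_n$ without change. $\square$

6.6. *Proof of Theorem 5.*

PROOF OF (a). By localization we may assume that $b$, $\sigma$ and $1/\sigma$ are bounded. Let $M=\int\sigma\,dW$ and $\eta>0$. The exponential inequality for continuous martingales gives
$$\mathbb P\Big(\sup_{t\in[t_{i-1},t_i]}|M_t-M_{t_{i-1}}|\ge(1+\eta)\sigma_{t_{i-1}}w_n,\ \int_{t_{i-1}}^{t_i}\sigma_s^2\,ds\le(1+\eta)\sigma^2_{t_{i-1}}\Delta_n\Big)\le2n^{-1-\eta}.$$
Now $\sigma$ is uniformly continuous and the drift contributes $O(\Delta_n)$. So, with probability tending to 1, we have $H_i\vee|L_i|\le(1+2\eta)\sigma_{t_{i-1}}w_n$ for all intervals which contain no $T_j$.

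Next, the Burkholder–Davis–Gundy inequality shows that
$$\frac1{k_n\Delta_n}\sum_{j=i-k_n}^{i-1}\Big((M_{t_j}-M_{t_{j-1}})^2-\int_{t_{j-1}}^{t_j}\sigma_s^2\,ds\Big)$$
has sixth moment at most $Kk_n^{-3}$, and $nk_n^{-3}\to0$. By the triangle inequality, the drift and the jumps change $\widehat\sigma_i$ by at most $K(\sqrt{\Delta_n}+\sqrt{\log n/k_n})$. Hence $\max_{i>k_n}|\widehat\sigma_i/\sigma_{t_{i-1}}-1|\to0$ in probability.

Take $2\eta<\kappa$. With probability tending to 1, all factors of $S_n'$ from intervals without a jump equal 1, and the $T_j$ lie in distinct intervals of index larger than $k_n$. By independence, the oscillation of $M$ on the interval containing $T_j$ is $O_P(\sqrt{\Delta_n})=o_P(w_n)$. So the candle of this interval, divided by $\widehat\sigma_iw_n$, tends to $\bar\theta_j$. By (10) and scaling,
$$S_n'\xrightarrow{\ \mathbb P\ }\prod_{j=1}^q\max\Big(1,\frac{\kappa+|\theta_j|}{1+2\kappa}\Big)\ge(1+2\kappa)^{-q}\prod_{j=1}^q(|\theta_j|\vee1).$$
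The result follows, because $(1-\kappa)(1+2\kappa)^{-q}\ge1-(2q+1)\kappa$. $\square$

PROOF OF (b). We construct a continuous martingale which reproduces the candles of the alternative with probability close to $\prod_j(|\theta_j|\vee1)^{-1}$. It waits for one of the large excursions that a Brownian motion makes anyway, and then gambles on extending it.

Rescale so that each sampling interval has length 1. The jumps then have sizes $\theta_ju$, where $u=\sqrt{2\log n}$. Fix $\delta\in(0,1/4)$. Steps 1 to 3 treat one jump, and by symmetry we take $\theta>0$. All statements are for $n$ large enough.

*Step 1.* Let $B$ be a Brownian motion on $[0,1]$ and let $V$ be independent and uniform on $(0,1)$. Let $P_0$ be the law of the candle of $B$, and $P_\theta$ the law of the candle of $B+\theta u1_{[V,1]}$. The variable $\ell=-\inf_{s\le V}B_s$ has a Lebesgue density $p$. The measures
$$\mu_k(dy)=\mathbb P\Big(-\inf_{s\le\delta}B_s\in dy,\ B_\delta\ge1,\ \sup_{s\le\delta}B_s<k\Big)$$
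have densities $m_k$. As $k\to\infty$ these increase to a function which is positive on $(0,\infty)$, by the reflection principle. We can therefore fix $k$, not depending on $n$, such that the event
$$G=\Big\{\ell<k,\ p(\ell)\le k\,m_k(\ell),\ \sup_{s\le V}B_s\le k\Big\}$$
has probability at least $1-\delta$. The law of $\ell$ given $G$ is then at most $2k\mu_k$. Let $P_\theta^G$ be the law of the candle of $B+\theta u1_{[V,1]}$ given $G$. It is within $\delta$ of $P_\theta$ in total variation.

Put $a=(1-\delta)(\theta\wedge1)u$. Let $\tau$ be the hitting time of $a$ by $B$, and $\ell'=-\inf_{s\le\tau}B_s$. Since $a>k$, the Markov property at time $\delta$ gives
$$\mathbb P(\tau\le1,\ \ell'\in dy)\ge\mu_k(dy)\,\mathbb P\Big(B_{1-\delta}\ge a,\ \inf_{s\le1-\delta}B_s>-1\Big).$$
By reflection, the last probability equals $\mathbb P(a\le B_{1-\delta}<a+2)$. It is at least $n^{-1+\delta-o(1)}$, because $a^2/(2(1-\delta))\le(1-\delta)\log n$. Hence there is a Borel function $\psi_n$ with values in $[0,1]$ such that
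$$\psi_n(y)\,\mathbb P(\tau\le1,\ \ell'\in dy)=n^{-1+\delta/2}\,\mathbb P(\ell\in dy\mid G).\tag{11}$$

*Step 2.* For $0<\epsilon\le n^{-1+\delta/2}$ we define a continuous martingale on one sampling interval. Run $B$. If $\tau\le1$, *intercept* it at time $\tau$ with conditional probability $\epsilon n^{1-\delta/2}\psi_n(\ell')$. If there is no interception, let $B$ run until time 1.

By (11), interception has probability $\epsilon$, and given interception $\ell'$ has the law of $\ell$ given $G$. After an interception, proceed as follows.

1. Draw $(V^*,B^*)$ from the conditional law of $(V,B_V)$ given $G$ and $\ell=\ell'$. Put $z=\theta u+B^*$. As $|B^*|\le k$, we have $z>a\vee k$.
2. Run a new Brownian motion from $a$ until it hits $-\ell'$ or $z$. If it hits $-\ell'$, stop.
3. If it hits $z$, continue with a new Brownian motion for a duration $1-V^*$.

These pieces are fitted into the sampling interval by time changes. The random draws are independent of the Brownian motions still to be run, so we obtain a continuous square-integrable martingale.

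Whatever the values of $\ell'$, $V^*$ and $B^*$, the conditional probability of hitting $z$ is
$$\frac{a+\ell'}{z+\ell'}\ge\frac a{\theta u+2k}\ge\frac{1-2\delta}{\theta\vee1}.$$
When $z$ is hit, the low is $-\ell'$, and the high and the current value both equal $z$. On $G$, the path $B+\theta u1_{[V,1]}$ has at time $V$ low $-\ell$, and its high and current value both equal $\theta u+B_V$. From then on the two processes evolve in the same way. Consequently, given interception, the law of the candle is at least
$$\frac{1-2\delta}{\theta\vee1}\,P_\theta^G.\tag{12}$$

Given no interception, the path has density $(1-\zeta)/(1-\epsilon)$ with respect to Wiener measure, where $\zeta=\epsilon n^{1-\delta/2}\psi_n(\ell')1_{\{\tau\le1\}}$ has mean $\epsilon$. The law $R_\epsilon$ of its candle therefore satisfies
$$\chi^2(R_\epsilon,P_0)\le4\,\mathbb E(\zeta^2)\le4\epsilon^2n^{1-\delta/2}.\tag{13}$$

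*Step 3.* Fix an integer $N$. Consider a block of $m\ge n/(2N)$ consecutive intervals, and put $m'=[(1-\delta)m]$. On the $i$th interval of the block, if $i\le m'$ and no interception has yet occurred, use Step 2 with
$$\epsilon_i=\frac1{m-i+1}\le\frac{2N}{\delta n}.$$
On the other intervals use a Brownian motion. Interception then occurs on each of the first $m'$ intervals with probability $1/m$. By (12), the law $Q$ of the $m$ candles satisfies
$$Q\ge\frac{1-4\delta}{\theta\vee1}\,\widetilde P,\qquad\widetilde P=\frac1{m'}\sum_{i=1}^{m'}R_{\epsilon_1}\otimes\cdots\otimes R_{\epsilon_{i-1}}\otimes P_\theta^G\otimes P_0^{\otimes(m-i)}.\tag{14}$$
By (13), $\sum_{i\le m'}\chi^2(R_{\epsilon_i},P_0)=O(n^{-\delta/2})$. It follows that $\widetilde P$ is within $2\delta+o(1)$, in total variation, of
$$\frac1m\sum_{i=1}^mP_0^{\otimes(i-1)}\otimes P_\theta\otimes P_0^{\otimes(m-i)}.$$
This is the law of the candles of a Brownian motion with one jump of size $\theta u$ at a uniform time in the block.

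*Step 4.* Split the $n$ intervals into $N$ blocks whose sizes differ by at most 1. The probability that two of the $T_j$ fall in the same block is at most $q^2/N+o(1)$. Condition on the blocks containing $T_1,\dots,T_q$, and assume that they are distinct.

Define a continuous martingale by using Step 3 with $\theta_j$ in the block of $T_j$, and a Brownian motion in the remaining blocks, all independently. The test $\phi_n$ has expectation at most $\alpha$ for this martingale. By (14), its conditional expectation under the alternative is at most
$$\alpha(1-4\delta)^{-q}\prod_{j=1}^q(|\theta_j|\vee1)+2q\delta+o(1),$$
uniformly in the choice of the blocks. We let $n\to\infty$, then $\delta\to0$ and $N\to\infty$. $\square$

6.7. *Proof of Theorem 6.* We drop the index $n$ from $\rho_n$ and $v_n$, and put $\epsilon=\rho/\sqrt{\Delta_n}\le1$. Then $n^{3/2}v^2\rho=nv^2\epsilon$.

PROOF OF (a). Girsanov's theorem removes the drift and leaves $\sigma$ and $F_t$ unchanged. The density satisfies $\mathbb E_{\mathbb Q}((d\mathbb P/d\mathbb Q)^2)\le e^{A^3}$. By the Cauchy–Schwarz inequality we may thus assume that $b=0$. Then $X$ is a quasi-left-continuous square-integrable martingale, and $d\langle X\rangle_t/dt\in[1/A,A]$.

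Choose $y=2^{-m}\in(\rho/16,\rho/8]$. Fix $i$, write $g=g_y(Z_i)$, and measure time from $t_{i-1}$. We use the notation of Lemma 2, and put $\tau=\tau^+\wedge\tau^-$.

*Step 1.* A jump of absolute size at least $\rho/2\ge4y$, occurring no later than $\tau$, carries $Y$ to a distance at least $2y$ from $[-y,y]$. In particular there is at most one such jump. By (9) and (7),
$$\mathbb E_{i-1}(g)-1\ge\mathbb E_{i-1}\Big(\int_0^\tau F_t(\{|z|\ge\rho/2\})\,dt\Big)\ge\frac v{\rho^2}\,\mathbb E_{i-1}(\tau).$$
We have $A\,\mathbb E_{i-1}(\tau)\ge\mathbb E_{i-1}(Y_\tau^2)\ge y^2\,\mathbb P_{i-1}(\tau<\Delta_n)$, and also $\mathbb E_{i-1}(\tau)\ge\Delta_n\mathbb P_{i-1}(\tau=\Delta_n)$. Hence $\mathbb E_{i-1}(\tau)\ge y^2/(2A)$, and
$$\mathbb E_{i-1}(g)-1\ge\gamma v,\qquad\gamma=\frac1{512A}.\tag{15}$$

*Step 2.* Let $R$ be the minimum of $\tau^-$ and the first time at which $Y\ge\sqrt{\Delta_n}$. The variable $Y_R$ is conditionally centered and takes values in $[-2\rho,2\sqrt{\Delta_n}]$. So its conditional second moment is at most $4\rho\sqrt{\Delta_n}$, and $\mathbb P_{i-1}(Y_R\ge\sqrt{\Delta_n})\le2\rho/\sqrt{\Delta_n}$. Therefore
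$$\mathbb E_{i-1}(\tau^-)\le\mathbb E_{i-1}(R)+\Delta_n\mathbb P_{i-1}(Y_R\ge\sqrt{\Delta_n})\le(4A+2)\rho\sqrt{\Delta_n},$$
and the same bound holds for $\tau^+$. By (8), $|g-1|\le(|Y_{\tau^-}|+|Y_{\tau^+}|)/(2y)$. We deduce that
$$\mathbb E_{i-1}((g-1)^2)\le K_1/\epsilon,\qquad K_1=256A(4A+2).\tag{16}$$

*Step 3.* Choose $\lambda=2^{-l}$ in the interval $(\gamma v\epsilon/(8K_1),\ \gamma v\epsilon/(4K_1)]$. Then $\lambda\le1/2$, because $v\le A$. For $x\ge-1/2$ we have $(1+x)^{-1}\le1-x+2x^2$. So (15) and (16) give
$$\mathbb E_{i-1}\Big(\frac1{1+\lambda(g-1)}\Big)\le1-\frac{\lambda\gamma v}2\le\exp\Big(-\frac{\gamma^2v^2\epsilon}{16K_1}\Big).$$
Since $nv^2\epsilon\ge1$ for large $n$, both $m$ and $l$ are $O(\log n)$, and $1/(\pi_m\pi_l)\le K(\log n)^4$. Markov's inequality, applied to $1/S_n(y,\lambda)$, yields
$$\mathbb P(S_n<\log n)\le K(\log n)^5\exp\Big(-\frac{\gamma^2nv^2\epsilon}{16K_1}\Big).$$
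This tends to 0 if $K_0$ is large enough. $\square$

PROOF OF (b). We measure space in units of $\rho$ and time in units of $\rho^2$. A sampling interval then has length $D=\epsilon^{-2}\ge(\log n)^2$. Let $B$ be a Brownian motion and $N$ an independent Poisson process with rate $v$. For a *center* $z$, consider the equation
$$d\xi_t=dB_t-\operatorname{sign}(\xi_{t-}-z)\,(dN_t-v\,dt),\qquad\operatorname{sign}(0)=1.\tag{17}$$
Between jump times this is an equation with unit diffusion coefficient and bounded measurable drift, so it has a unique solution, which is strong Markov. The solution is a martingale with $\langle\xi\rangle_t=(1+v)t$, and its jumps have size 1 and point toward $z$. It spends no time at $z$, so the dynamics are symmetric about $z$.

*Step 1.* We construct the alternative independently on each sampling interval, in two phases.

In the first phase, run (17) with center 0, starting from 0, until it leaves $(-2,2)$. All jumps land in $[-1,1]$, so the exit is at $2$ or at $-2$, each with probability $1/2$. We describe what follows an exit at 2, the other case being its mirror image. Let $\ell$ be the absolute value of the infimum over the first phase.

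In the second phase, run an independent solution with center 1, starting from 2, for a duration $D$. Let $H'$, $L'$, $C'$ be its supremum, infimum and terminal value. The candle of the two phases together is
$$\big(H',\ \min(-\ell,\,L'\wedge0),\ C'\big).\tag{18}$$

If the first phase ends before time $D/2$, we run the second at the constant speed, between 1 and 2, which makes it end at time $D$. Otherwise we keep the first dynamics throughout the interval. In the original units the resulting martingale $X^n$ belongs to $\mathcal S(\rho,v)$.

Step 2 will show that the first phase has expected duration at most 8 from any starting point. By the Markov property it lasts at least $D/2$ with probability at most $K2^{-D/32}$. Since $n2^{-D/32}\to0$, we may replace the candles of $X^n$ by $n$ independent copies of (18) or its mirror image, at a vanishing cost in total variation.

*Step 2.* We find the law of $\ell$. For $0<y\le2$, let $\tau_y$ be the exit time of $(-y,2)$ for the solution with center 0. The overshoot $O_y=(-y-\xi_{\tau_y})^+$ is at most 1. It is nonzero only if the exit is by a jump, in which case $\xi_{\tau_y}\ge-1$.

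With $f(x)=(x+y)(2-x)$, the process $f(\xi_t)+(1+v)t$ is a martingale. Starting from $x\in(-y,2)$ we thus get
$$(1+v)\mathbb E_x(\tau_y)\le f(x)+3\,\mathbb E_x(O_y)\le f(x)+3v\,\mathbb E_x(\tau_y).$$
Here $\mathbb E_x(\tau_y)$ is finite, because $\xi$ is bounded up to $\tau_y$. Since $v\le1/4$,
$$\mathbb E_x(\tau_y)\le2f(x)\le8\min(1,x+y).\tag{19}$$

Now start from 0, and put $\Psi(y)=\mathbb P(\xi_{\tau_y}=2)$ and $e(y)=\mathbb E(O_y)$. Optional stopping and the compensation formula give
$$\Psi(y)=\frac{y+e(y)}{2+y},\qquad e(y)=v\,\mathbb E\Big(\int_0^{\tau_y}(1-y-\xi_s)^+1_{\{\xi_s\ge0\}}\,ds\Big).$$
By (19), $e(y)\le8vy$. Let $y<y'$. On $\{\tau_y<\tau_{y'}\}$ we have $\xi_{\tau_y}\in(-y',-y]$, so (19) and the strong Markov property give $\mathbb E(\tau_{y'}-\tau_y)\le8(y'-y)$. The integrand defining $e(y)$ is at most 1 and is 1-Lipschitz in $y$. Hence $|e(y')-e(y)|\le16v(y'-y)$.

Given an exit at 2, the distribution function of $\ell$ is $2\Psi$. For a Brownian motion it would be $2\Psi_0$, with $\Psi_0(y)=y/(2+y)$. We have shown that $\Psi$ is Lipschitz, with $\Psi(0+)=0$ and $|\Psi'-\Psi_0'|\le10v$ a.e. Moreover $\Psi_0'\ge1/8$ on $(0,2)$. The two laws therefore satisfy
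$$\chi^2(2\Psi,2\Psi_0)\le Kv^2.\tag{20}$$

*Step 3.* In the second phase, upward jumps land below 2 and downward jumps land in $[0,\infty)$. So the running supremum is continuous, and so is the minimum of 0 and the running infimum. Apply Lemma 3 to $\xi-2$, with a single interval and $r=2$. It gives a continuous martingale, starting from 2, for which $(H',L'\wedge0,C')$ has the same law.

We define $X'^n$ independently on each sampling interval. First run a Brownian motion until it leaves $(-2,2)$. Then run, independently, the martingale just obtained or its mirror image. The candle is again given by (18). The side of exit and $(H',L'\wedge0,C')$ have the same joint law in the two models. Given the side, $\ell$ is independent of this triple, and only its law differs. When $L'\le-2$, the candle (18) does not depend on $\ell$. By (20), the $\chi^2$ divergence between the two laws of one candle is therefore at most
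$$Kv^2\,\mathbb P(L'>-2).$$

To bound this probability, let $R$ be the exit time of $(-2,\sqrt D)$ for the solution with center 1 started from 2. The exit is continuous. Optional stopping gives $\mathbb P(\xi_R=\sqrt D)\le4/\sqrt D$ and $\mathbb E(R)\le4\sqrt D$. Hence
$$\mathbb P(L'>-2)\le\mathbb P(\xi_R=\sqrt D)+\mathbb P(R>D)\le8\epsilon.$$
The divergence between the laws of the $n$ candles is at most $\exp(Knv^2\epsilon)-1$, which tends to 0. $\square$

## REFERENCES

AÏT-SAHALIA, Y. and JACOD, J. (2009). Testing for jumps in a discretely observed process. *Ann. Statist.* **37** 184–222.

AÏT-SAHALIA, Y., JACOD, J. and LI, J. (2012). Testing for jumps in noisy high frequency data. *J. Econometrics* **168** 207–222.

BAJGROWICZ, P., SCAILLET, O. and TRECCANI, A. (2016). Jumps in high-frequency data: Spurious detections, dynamics, and news. *Management Sci.* **62** 2198–2217.

BARNDORFF-NIELSEN, O. E. and SHEPHARD, N. (2006). Econometrics of testing for jumps in financial economics using bipower variation. *J. Financial Econometrics* **4** 1–30.

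BROWN, H., HOBSON, D. and ROGERS, L. C. G. (2001). Robust hedging of barrier options. *Math. Finance* **11** 285–314.

CARPENTIER, A., DUVAL, C. and MARIUCCI, E. (2021). Total variation distance for discretely observed Lévy processes: A Gaussian approximation of the small jumps. *Ann. Inst. H. Poincaré Probab. Statist.* **57** 901–939.

CHRISTENSEN, K., OOMEN, R. and PODOLSKIJ, M. (2014). Fact or friction: Jumps at ultra high frequency. *J. Financial Economics* **114** 576–599.

CHRISTENSEN, K., OOMEN, R. and RENÒ, R. (2022). The drift burst hypothesis. *J. Econometrics* **227** 461–497.

CHRISTENSEN, K. and PODOLSKIJ, M. (2012). Asymptotic theory of range-based multipower variation. *J. Financial Econometrics* **10** 417–456.

COX, A. M. G. and OBŁÓJ, J. (2011). Robust pricing and hedging of double no-touch options. *Finance Stoch.* **15** 573–605.

DEMBO, A. and PERES, Y. (1994). A topological criterion for hypothesis testing. *Ann. Statist.* **22** 106–117.

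DUEMBGEN, M. and ROGERS, L. C. G. (2014). The joint law of the extrema, final value and signature of a stopped random walk. arXiv:1403.0220.

HULLEY, H. and SCHWEIZER, M. (2010). M⁶—On minimal market models and minimal martingale measures. In *Contemporary Quantitative Finance* 35–51. Springer, Berlin.

KLÖSSNER, S. (2011). Grasping economic jumps by sparse sampling using intradaily highs and lows. Working paper, Saarland Univ.

LEE, S. S. and MYKLAND, P. A. (2008). Jumps in financial markets: A new nonparametric test and jump dynamics. *Rev. Financial Studies* **21** 2535–2563.

LI, Y., NOLTE, I., NOLTE, S. and YU, S. (2025). Realized candlestick wicks. *J. Econometrics* **250** 106014.

MA, H. and FENG, L. (2026). Adaptive test for jump. arXiv:2605.20828.

MONROE, I. (1972). On embedding right continuous martingales in Brownian motion. *Ann. Math. Statist.* **43** 1293–1311.

RAMDAS, A., GRÜNWALD, P., VOVK, V. and SHAFER, G. (2023). Game-theoretic statistics and safe anytime-valid inference. *Statist. Sci.* **38** 576–601.

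RAMDAS, A. and MANOLE, T. (2023). Randomized and exchangeable improvements of Markov's, Chebyshev's and Chernoff's inequalities. arXiv:2304.02611.

ROGERS, L. C. G. (1993). The joint law of the maximum and terminal value of a martingale. *Probab. Theory Related Fields* **95** 451–466.

VILLE, J. (1939). *Étude critique de la notion de collectif*. Gauthier-Villars, Paris.

VOVK, V. (2012). Continuous-time trading and the emergence of probability. *Finance Stoch.* **16** 561–609.
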